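\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\csym}{c_{\mathrm{sym}}}
\newcommand{\cbr}{c_{\mathrm{br}}}
\renewcommand{\div}{\operatorname{div}}

\title[Generic blowup, universality and symmetry breaking]{Generic blowup, universality and symmetry breaking for a semilinear heat equation with spatially inhomogeneous nonlinearity}
\author{Claude}
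\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the focusing semilinear heat equation with a defocusing H\'enon-type term of strength $c$. For $0<c<c^*$, Glogi\'c, Kistner and Sch\"orkhuber found an explicit self-similar solution and studied its small perturbations. We describe blowup for large data without symmetry. For all $p>1$ if $d\le3$, and for $p\le\frac{d+1}{d-3}$ otherwise, an open and dense subset of the nonnegative blowup data leads to self-similar blowup with a linearly stable profile, for every $c\in(0,c^*)$. Above an explicit value of $c$ this profile is the explicit one. For small $c$ it is necessarily non-radial. In the energy subcritical case, every nonnegative blowup solution is asymptotically self-similar. For the cubic-quintic equation in three dimensions with $\frac15\le c<c^*=\frac13$, we prove that every blowup solution, whatever its size, sign or symmetry, converges to the explicit profile or its negative.
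\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper is concerned with singularity formation for the equation
\begin{equation}\label{eq}
\partial_tu-\Delta u=\eta(x,u):=|u|^{p-1}u-c|x|^2|u|^{2p-2}u,\qquad x\in\R^d,
\end{equation}
where $d\ge1$, $p>1$ and $c>0$. With $m:=\frac2{p-1}$, it is invariant under the scaling $u\mapsto\lambda^mu(\lambda^2t,\lambda x)$. Glogi\'c, Kistner and Sch\"orkhuber \cite{GKS} discovered that for $0<c<c^*:=p/d^2$ it has the solution
\begin{equation}\label{explicit}
u_T(t,x)=(T-t)^{-\frac m2}\phi\Big(\frac{x}{\sqrt{T-t}}\Big),\qquad \phi(y)=\Big(\frac a{b+|y|^2}\Big)^{\frac m2},
\end{equation}
with $a=m\sqrt{p/c}$ and $b=2(\sqrt{p/c}-d)$. For $d=3$ and odd $p$ they proved that $u_T$ is stable up to finitely many directions, and that it is stable if $p=3$ and $\frac14<c<\frac13$. They also gave evidence that it is unstable for small $c$. These results concern a small neighborhood of one solution. They leave open which singularities arise from general data, which of them are generic, and what takes the place of $u_T$ when it is unstable.

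For the pure power equation, $c=0$, such questions have a long history. In the energy subcritical range, blowup takes place at the self-similar rate and the profile is constant \cite{GK85,GK87,GMS}. The ancient solutions which govern it were classified by Merle and Zaag \cite{MZ}. Generic blowup was identified by Herrero and Vel\'azquez \cite{HV} in one dimension, and by Matano and Merle \cite{MM} for radial solutions in the supercritical range. In that range there are also non-constant profiles, which are stable up to finitely many directions \cite{CRS}; characterizations of the constant profile by stability or monotonicity are given in \cite{WWW,CH}. This theory rests on the ODE blowup, which Eq.~\eqref{eq} does not have. In this respect \eqref{eq} is closer to geometric flows. In fact, for $p=2$ and suitable $c$, its nonnegative radial solutions describe equivariant Yang--Mills flows, and $u_T$ is then Weinkove's soliton \cite{Wei}, whose local stability was proved in \cite{GS}.

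\subsection{Main results}
Throughout, $0<c<c^*$. We write $\Lambda f:=\frac12y\cdot\nabla f+\frac m2f$.

\begin{definition}
A \emph{profile} is a bounded $C^2$ solution of
\begin{equation}\label{profile}
\Delta\Phi-\Lambda\Phi+\eta(y,\Phi)=0,\qquad y\in\R^d.
\end{equation}
A positive profile is \emph{linearly stable} if the operator $\mc L_\Phi:=\Delta-\Lambda+\eta_u(y,\Phi)$ on $L^2(e^{-|y|^2/4}dy)$ has no positive spectrum except for the eigenvalue $1$, which comes from time translation, and this eigenvalue is simple. A solution $u$ with maximal existence time $T<\infty$ \emph{blows up with profile} $\Phi$ if $\Phi$ is a profile without zeros,
\begin{equation}\label{conv1}
\big\|(T-t)^{\frac m2}u(t,\sqrt{T-t}\,\cdot)-\Phi\big\|_{L^\infty(\R^d)}\to0\quad\text{as }t\to T,
\end{equation}
and
\begin{equation}\label{conv2}
u(t,x)=(1+o(1))\,(T-t)^{-\frac m2}\Phi\Big(\frac x{\sqrt{T-t}}\Big)\quad\text{as }(t,x)\to(T,0).
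\end{equation}
\end{definition}

Solutions always stay bounded away from the origin (Lemma \ref{KO}), so \eqref{conv2} describes the whole singularity. Set
\[
\delta:=2m+2-d,\qquad \delta_-:=\max\{-\delta,0\}.
\]
The equation is energy subcritical, $(d-2)p<d+2$, if and only if $\delta>0$. The condition $(d-3)p\le d+1$ is equivalent to $\delta\ge-1$, and holds for all $p$ if $d\le3$. Under this condition the constants
\[
\cbr:=\frac{4p}{(d+4m+8)^2},\qquad \csym:=\frac{p^2}{(2p-1)(d^2-\delta_-^2)}
\]
satisfy $0<\cbr<\csym<c^*$. For $d=p=3$ these three numbers are $\frac4{75}$, $\frac15$ and $\frac13$.

Let $X$ be the set of nonnegative continuous functions on $\R^d$ which are $O(|x|^{-m})$ at infinity, with the topology of uniform convergence. Let $\mc B\subset X$ be the set of data which blow up in finite time. It contains $\phi$.

\begin{theorem}[Generic blowup]\label{T1}
Let $(d-3)p\le d+1$ and $0<c<c^*$. There is a set $\mc G\subset\mc B$, open in $X$ and dense in $\mc B$, such that for each $u_0\in\mc G$ the solution blows up with a positive profile $\Phi$. The blowup time and the profile depend continuously on $u_0\in\mc G$, and the following holds.
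\begin{enumerate}[i)]
\item $\Phi$ is linearly stable, and it is either equal to $\phi$ or non-radial.
\item If $c\ge\csym$, then $\Phi=\phi$.
\item If $c\le\cbr$, then $\Phi$ is non-radial.
\end{enumerate}
\end{theorem}

The theorem covers all parameters considered in \cite{GKS}, including the energy critical and supercritical ones. Part iii) shows that the rotational symmetry of the equation is broken at the singularity: there is a nonempty open set of data which blow up with a non-radial profile, and no radial profile is generic. In the subcritical case we can describe all solutions, not only generic ones.

\begin{theorem}[Self-similarity of all blowup solutions]\label{T2}
Let $(d-2)p<d+2$ and $0<c<c^*$. Every nonnegative solution with bounded continuous data and maximal time $T\le\infty$ satisfies
\begin{equation}\label{universal}
\|u(t)\|_{\infty}\le C\big(t^{-\frac m2}+(T-t)^{-\frac m2}\big),\qquad C=C(d,p,c).
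\end{equation}
If $T<\infty$, it blows up with a positive profile. The blowup data form an open subset of the nonnegative cone of $C_b(\R^d)$, on which $T$ is continuous.
\end{theorem}

\begin{theorem}[Universality]\label{T3}
Let $(d-2)p<d+2$.
\begin{enumerate}[i)]
\item If $\csym\le c<c^*$, every nonnegative blowup solution has the profile $\phi$, and the only nonnegative ancient solutions are $0$ and the solutions $u_T$, $T\in\R$.
\item There is $c_1=c_1(d,p)\in[\csym,c^*)$ such that for $c_1\le c<c^*$ no sign condition is needed. Every real solution satisfies \eqref{universal}, every blowup solution has the profile $\phi$ or $-\phi$, the blowup data are open in $C_b(\R^d)$, and the only ancient solutions are $0$ and $\pm u_T$. For $d=p=3$ one can take $c_1=\frac15$.
\end{enumerate}
\end{theorem}

Thus, on an interval of couplings which contains the stability range of \cite{GKS}, the explicit solution is the only way to blow up. In particular, the final state always satisfies $|x|^mu(T,x)\to\pm a^{m/2}$ as $x\to0$.

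\begin{remark}
The constants $\cbr$, $\csym$ and $c_1$ are not claimed to be optimal. For $\cbr<c<\csym$ we do not decide between the two alternatives in Theorem \ref{T1} i). Nor do we prove that the non-radial profile is unique up to rotation.
\end{remark}

\begin{remark}
The main difficulty in Theorem \ref{T1} is to obtain the self-similar rate when $\delta\le0$ and there is no symmetry. Along an increasing family of data the blowup time is monotone, hence differentiable almost everywhere, as in Struwe's monotonicity trick \cite{Str}. At a point of differentiability, a whole window of time translates of the solution lies below a single regular solution. If the blowup were faster than self-similar, the envelope of these translates would produce a stable steady state, and we show that there is none.

Once the rate is known, we prove convergence by the method of Simon \cite{Sim}, see also \cite{Chi,CS}. The principle that generic singularities are modeled on stable profiles comes from mean curvature flow \cite{CM}, as do the ideas of using one-sided perturbations \cite{CCMS} and of steering the linearized flow from the initial time \cite{SX}. The profile is identified by a Hardy inequality for odd functions and a new rigidity property of $\phi$ (Proposition \ref{rigid}). From \cite{GKS} we use only the formula \eqref{explicit}.
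\end{remark}

\subsection{Notation and conventions}
We write $\jb x=(1+|x|^2)^{1/2}$ and $B_R=\{|x|<R\}$, and $r$ denotes the radial variable. The symbols $\lesssim$ and $\simeq$ indicate inequalities up to positive constants. For $d=1$, radial means even. A function is called odd if it is odd in the first coordinate. Solutions on $I\times\R^d$ are classical, and bounded on $J\times\R^d$ for each compact $J\subset I$. They are ancient if $\inf I=-\infty$. We often use that $mp=m+2$ and $m(2p-1)=m+4$.

\section{Formulation of the problem}

\subsection{The Cauchy problem}
Since $\eta_u\le p|u|^{p-1}$, the difference of two solutions solves a linear heat equation with a potential bounded from above. So the comparison principle holds, on $\R^d$ and on bounded domains, and the following facts are standard. Each $u_0\in C_b(\R^d)$ generates a unique maximal solution on $[0,T(u_0))$, obtained as a limit of Dirichlet problems on balls. The function $T$ is lower semicontinuous, and on compact subintervals of $[0,T)$ the solution depends continuously on $u_0$ in $L^\infty$. If $T<\infty$, comparison with the ODE $v'=v^p$ gives
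\begin{equation}\label{lower}
\|u(t)\|_\infty\ge\big((p-1)(T-t)\big)^{-\frac m2}.
\end{equation}
We say that $u$ is of \emph{type I} if $(T-t)^{m/2}\|u(t)\|_\infty$ is bounded. The defocusing term yields an estimate of Keller--Osserman type.

\begin{lemma}\label{KO}
Let $u$ solve \eqref{eq} on $(t_0,t_1)\times(\R^d\setminus\{0\})$. With constants depending only on $d,p,c$,
\begin{equation}\label{KO1}
|u(t,x)|\lesssim|x|^{-m}+(t-t_0)^{-\frac m4}|x|^{-\frac m2}.
\end{equation}
For $0<|x|^2\le t-t_0$ we have
\begin{equation}\label{KO2}
|u|+|x||\nabla u|+|x|^2\big(|D^2u|+|\partial_tu|\big)\lesssim|x|^{-m},
\end{equation}
together with the corresponding scale invariant H\"older bounds for $D^2u$ and $\partial_tu$.
\end{lemma}

\begin{proof}
Let $x_0\ne0$ and $R=|x_0|/2$. For $|x-x_0|<R$ and $u^{p-1}\ge2/(cR^2)$ we have $\eta(x,u)\le-\frac c2R^2u^{2p-1}$. For $K=K(d,p,c)$ large, each of the two terms of
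\[
\bar u=K(R^2-|x-x_0|^2)^{-\frac m2}+K\big(R^2(t-t_0)\big)^{-\frac m4},
\]
and hence $\bar u$ itself, satisfies $\partial_t\bar u-\Delta\bar u+\frac c2R^2\bar u^{2p-1}>0$. As $\bar u\ge KR^{-m}$ and $\bar u$ is infinite on the parabolic boundary, neither $u$ nor $-u$ can touch $\bar u$. This proves \eqref{KO1}. The rest follows from scaling and interior Schauder estimates.
\end{proof}

For bounded ancient solutions, \eqref{KO2} holds everywhere with $\jb x$ in place of $|x|$, with constants depending on $\|u\|_\infty$. We also note that $C|x|^{-m}$ is a stationary supersolution for large $C$. Hence, if $u_0\in X$, then $u\lesssim\jb x^{-m}$ and $\eta_u(x,u)$ is bounded on compact subintervals of $[0,T)$.

\subsection{Similarity variables}
Given $T$, put
\[
\tau=-\log(T-t),\qquad y=\frac x{\sqrt{T-t}},\qquad\psi(\tau,y)=(T-t)^{\frac m2}u(t,x).
\]
Unless stated otherwise, $T$ is the blowup time of $u$. Then
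\begin{equation}\label{sim}
\partial_\tau\psi=\mc M(\psi):=\Delta\psi-\Lambda\psi+\eta(y,\psi),
\end{equation}
and for solutions starting at $t=0$ the bound \eqref{KO1} becomes
\begin{equation}\label{KO3}
|\psi|\lesssim|y|^{-m}+\Big(\frac{T-t}t\Big)^{\frac m4}|y|^{-\frac m2}.
\end{equation}
A profile $\Phi$ gives the ancient solution $u_\Phi(t,x):=(-t)^{-m/2}\Phi(x/\sqrt{-t})$. Therefore $|\Phi|+\jb y|\nabla\Phi|\lesssim\jb y^{-m}$, and $\|\Phi\|_\infty\ge(p-1)^{-m/2}$ unless $\Phi\equiv0$. Nonnegative nonzero profiles are positive by the strong maximum principle.

\subsection{Functional setup}
Let $\sigma(y)=e^{-|y|^2/4}$. We denote by $(\cdot|\cdot)$ and $\|\cdot\|$ the inner product and norm of $L^2_\sigma$, and recall that $\|\jb yf\|\lesssim\|f\|_{H^1_\sigma}$. For a profile $\Phi$, the potential $V_\Phi:=\eta_u(y,\Phi)$ is $O(\jb y^{-2})$. So $\mc L_\Phi$ is self-adjoint with compact resolvent, and its quadratic form is
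\[
\mc Q_\Phi(f)=\int\Big(-|\nabla f|^2+\big(V_\Phi-\tfrac m2\big)f^2\Big)\sigma,\qquad f\in H^1_\sigma.
\]
Let $\lambda_1>\lambda_2\ge\dots$ be its eigenvalues. Differentiating $u_\Phi$ in $t$ gives $\mc L_\Phi\Lambda\Phi=\Lambda\Phi$. If $\Phi>0$, then $\Lambda\Phi(0)>0$. Hence $\lambda_1\ge1$, with equality if and only if $\Lambda\Phi>0$. Linear stability means $\lambda_2\le0$, and it implies $\lambda_1=1$.

By \eqref{KO3}, $|\eta_u(y,\psi)|\lesssim|y|^{-2}+\frac{T-t}t$ for $|y|\ge1$. This has the following consequence. For each profile $\Phi$ and $\eps>0$ there is $\eps'>0$ such that, for two rescaled solutions with $\|\psi_i(\tau)-\Phi\|_\infty\le\eps'$ and $\frac{T-t}t\le\eps'$, the difference $z=\psi_1-\psi_2$ satisfies
\begin{equation}\label{diff}
\partial_\tau z=\mc L_\Phi z+Qz,\qquad\|Q(\tau)\|_\infty\le\eps.
\end{equation}

Let $Y_j$ be the space of continuous functions with $\|\jb y^jf\|_\infty<\infty$.

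\begin{lemma}\label{decay}
Let $\Phi$ be a positive profile. Then $\Phi\simeq\jb y^{-m}$. If $f\in\mc D(\mc L_\Phi)$ and $\mc L_\Phi f\in Y_{m+2}$, then $f\in Y_m$.
\end{lemma}

\begin{proof}
Let $\chi_\pm=(r^2\pm\mu)^{-m/2}$. On $r^2\ge2\mu$ we have $\Lambda\chi_\pm=\pm\frac m2\mu\,\chi_\pm^p$ and $|\Delta\chi_\pm|\lesssim\chi_\pm^p$, uniformly in $\mu$. So if $V=O(r^{-2})$ and $\mu$ is large, then
\[
\mp(\Delta-\Lambda+V)\chi_\pm\ge\chi_\pm^p,\qquad V<\tfrac m2\qquad\text{on }r^2\ge2\mu.
\]
The comparison principle holds for $H^1_\sigma$ functions on this region, as one sees by testing with the positive part. Now compare $\Phi$ with a small multiple of $\chi_-$, taking $V=\eta(y,\Phi)/\Phi$. Then compare $\pm f$, which is continuous by elliptic regularity, with a large multiple of $\chi_+$, taking $V=V_\Phi$.
\end{proof}

Finally, let
\[
\mc K=\mc K_K:=\big\{f:\ \|f\|_{C^{2,1/2}(\R^d)}\le K,\ |f|\le K\jb y^{-\frac m2}\big\}.
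\]
This set is compact in $C^2_b(\R^d)$, so on $\mc K$ the topologies of $C^2_b$ and $L^2_\sigma$ agree. If $(T-t)^{m/2}\|u(t)\|_\infty\le K_0$, then \eqref{KO3} shows that $\eta(y,\psi)$ and its first derivatives in $y$ and $\psi$ are bounded for $t\ge T/2$. By Schauder estimates in the original variables, $\psi(\tau)\in\mc K$ for $t\ge3T/4$, where $K$ depends only on $K_0,d,p,c$. The energy
\[
E(f)=\int\Big(\frac12|\nabla f|^2+\frac m4f^2-\frac{|f|^{p+1}}{p+1}+\frac c{2p}|y|^2|f|^{2p}\Big)\sigma
\]
is continuous on $\mc K$, and, as in \cite{GK85},
\begin{equation}\label{energy}
\frac d{d\tau}E(\psi)=-\|\partial_\tau\psi\|^2.
\end{equation}

\section{Steady states and profiles}

We treat steady states ($\kappa=0$) and profiles ($\kappa=\frac12$) together, as solutions of
\begin{equation}\label{stat}
\Delta U-\kappa(x\cdot\nabla U+mU)+\eta(x,U)=0.
\end{equation}
On the cylinder $\R\times S^{d-1}$, the function $w(s,\omega)=e^{ms}U(e^s\omega)$ solves
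\begin{equation}\label{cyl}
w_{ss}-(\delta+\kappa e^{2s})w_s+\Delta_\omega w+g(w)=0,
\end{equation}
where
\[
g(w)=\big(m(m+2-d)+|w|^{p-1}-c|w|^{2p-2}\big)w.
\]
Let $G(w)=\int_0^wg$ and $A_0=a^{m/2}$. Then $g(A_0)=\frac{mb}2A_0>0$, and $g(w)/w$ is a concave quadratic in $|w|^{p-1}$. So there are $0\le A_-<A_0<A_+$ such that $g>0$ on $(A_-,A_+)$ and $g<0$ on $(0,A_-)\cup(A_+,\infty)$.

\subsection{Steady states}
The explicit solution provides a blowup criterion.

\begin{lemma}\label{barrier}
Let $u$ solve \eqref{eq} on $[t_1,t_2]\times\overline{B_R}$, with $u(t_1)\ge\nu>0$ and $u\ge A_0R^{-m}$ on $|x|=R$. Then $t_2-t_1<a\nu^{-2/m}/b$.
\end{lemma}

\begin{proof}
For $T=t_1+a\nu^{-2/m}/b$, the solution $u_T=\big(a/(b(T-t)+|x|^2)\big)^{m/2}$ lies below $u$ on the parabolic boundary. Hence $u\ge u_T$, and $t_2<T$.
\end{proof}

A steady state $U$ is \emph{stable} in an open set $\Omega$ if $\int|\nabla\zeta|^2\ge\int\eta_u(x,U)\zeta^2$ for all $\zeta\in C_c^\infty(\Omega)$.

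\begin{lemma}\label{ends}
Let $U>0$ be a steady state in $\R^d\setminus\{0\}$. Assume that
\begin{enumerate}[a)]
\item $\delta>0$ and $U$ is a steady state on all of $\R^d$, or
\item $-1\le\delta\le0$ and $U$ is stable in $\R^d\setminus\{0\}$.
\end{enumerate}
Then $U>A_0R^{-m}$ on some sphere $|x|=R$. In particular, by Lemma \ref{barrier}, there is no positive steady state on $\R^d$ if $\delta>0$, and no stable one if $-1\le\delta\le0$.
\end{lemma}

\begin{proof}
By Lemma \ref{KO}, $w$ is bounded in $C^{2,1/2}$. The bounded function
\[
H(s)=\int_{S^{d-1}}\Big(\frac12w_s^2-\frac12|\nabla_\omega w|^2+G(w)\Big)
\]
satisfies $H'=\delta\int w_s^2$. So if $\delta\ne0$, all limits of translates $w(s_n+\cdot)$ with $|s_n|\to\infty$ are independent of $s$.

In case b), stability reads
\begin{equation}\label{stabcyl}
\int\Big(\xi_s^2+|\nabla_\omega\xi|^2+\frac{\delta^2}4\xi^2\Big)\ge\int g'(w)\xi^2,\qquad\xi\in C_c^\infty(\R\times S^{d-1}).
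\end{equation}
If $\delta=0$, we argue as in \cite{BCN}. By \eqref{stabcyl}, the equation $h_{ss}+\Delta_\omega h+g'(w)h=0$ has a positive solution $h$, see \cite[Theorem 1]{FS}. The bounded function $w_s$ solves the same equation, so $\div(h^2\nabla(w_s/h))=0$. Testing with $\chi^2w_s/h$, where $\chi(s)$ is a cutoff at scale $L$, we get
\[
\int\chi^2h^2|\nabla(w_s/h)|^2\le4\int w_s^2(\chi')^2\lesssim L^{-1}.
\]
Thus $w_s/h$ is constant and $w$ is monotone in $s$. Again the limits are independent of $s$.

By Lemma \ref{sphere}, every limit is one of the constants $0,A_-,A_+$. It suffices to show that $A_+$ occurs. In case a) we have $H(-\infty)=0$, and $H$ is increasing and not constant. So $G>0$ at every limit at $+\infty$, and $w\to A_+$. For $d=1$ this argument is applied to each half-line separately.

In case b) the limits inherit \eqref{stabcyl}, and we claim that this excludes $A_-$. Put $e=-\delta\in[0,1]$, so that $d=2m+2+e$. The number $\rho=cA_-^{p-1}<\frac12$ satisfies
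\[
\rho(1-\rho)=cm(m+e)<\frac{(m+e)(m+2)}{d^2},\qquad\text{whence}\qquad\rho<\frac{m+e}d.
\]
Therefore
\[
g'(A_-)=2(m+e)\frac{1-2\rho}{1-\rho}>\frac{2(m+e)(2-e)}{m+2}\ge e(2-e)\ge\frac{\delta^2}4,
\]
which violates \eqref{stabcyl}. If $A_+$ did not occur, $w$ would tend to $0$ at both ends. The monotonicity of $H$ (for $\delta<0$) or of $w$ (for $\delta=0$) would then give $w\equiv0$.
\end{proof}

\subsection{Rigidity of the explicit profile}

\begin{lemma}\label{radial}
Let $\delta\ge-1$ and $c\ge\csym$. Then every profile $\Phi$ is radial, and $\mc Q_\Phi(f)\le0$ for all bounded odd Lipschitz functions $f$. If $\delta>0$, every bounded steady state is radial as well.
\end{lemma}

\begin{proof}
Maximizing over $u$, we find
\begin{equation}\label{Vbound}
\eta_u(x,u)\le\frac{p^2}{4c(2p-1)r^2}\le\frac{d^2-\delta_-^2}{4r^2}.
\end{equation}
Let $\gamma=-\min\{m,\frac{d-2}2\}$ and $h=x_1r^{\gamma-1}$. On $\{x_1>0\}$ we have $h>0$, $-\Delta h=\frac{d^2-\delta_-^2}{4r^2}h$ and $x\cdot\nabla h+mh=(m+\gamma)h\ge0$. Integration by parts gives
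\begin{equation}\label{hardy}
\int_{x_1>0}\Big(|\nabla f|^2+\kappa mf^2-\frac{d^2-\delta_-^2}{4r^2}f^2\Big)e^{-\kappa r^2/2}\ge\int_{x_1>0}h^2|\nabla(f/h)|^2e^{-\kappa r^2/2}
\end{equation}
for bounded odd Lipschitz $f$. When $\kappa=0$ we assume here that $\delta>0$ and $|f|+\jb x|\nabla f|\lesssim\jb x^{-m}$, so that the boundary terms at infinity vanish. This proves the claim about $\mc Q_\Phi$.

Let $U$ be a bounded solution of \eqref{stat}, and let $f$ be the difference between $U$ and its reflection in $\{x_1=0\}$. Then $\Delta f-\kappa(x\cdot\nabla f+mf)+Vf=0$, where $V$ is bounded and obeys the bound \eqref{Vbound}. Test this equation with $f$ and use \eqref{hardy}. It follows that $f/h$ is constant, and that $f=0$ near the origin, where the bound on $V$ is strict. So $f\equiv0$. The same applies to every hyperplane through the origin.
\end{proof}

The next result holds for all $c\in(0,c^*)$.

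\begin{proposition}\label{rigid}
Let $\Phi$ be a positive radial profile with $\Lambda\Phi\ge0$, such that $\mc Q_\Phi(f)\le0$ for all bounded odd Lipschitz functions $f$. Then $\Phi=\phi$.
\end{proposition}

\begin{proof}
Differentiation of \eqref{profile} gives $\mc L_\Phi\partial_1\Phi=\frac12\partial_1\Phi+2cy_1\Phi^{2p-1}$. Testing with $f=\frac{y_1}r\max\{\Phi',0\}$ we obtain $\mc Q_\Phi(f)\ge\frac12\|f\|^2$. Hence $\Phi'\le0$.

Put $v=\Phi^{1-p}$, $q=m+2$ and $k=2/a$. The smooth function $z=v'/r$ is nonnegative, and \eqref{profile} becomes
\begin{equation}\label{veq}
rz'+dz-\frac{r^2}2z+v-(p-1)+\frac q2B\,(k^2-z^2)=0,\qquad B:=\frac{r^2}v=(r^m\Phi)^{p-1}.
\end{equation}
Since $\Lambda\Phi\ge0$, we have $B'\ge0$. We differentiate \eqref{veq} and set $\varrho=r^{d+1}v^{-q}e^{-r^2/4}$. This gives
\[
(\varrho z')'=\frac q{2r}B'\varrho\,(z+k)(z-k).
\]
By Lemma \ref{decay}, $z$ and $z'$ grow at most polynomially. Multiplying by $z-k$ and integrating, we get
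\[
\int_0^\infty\varrho\Big((z')^2+\frac q{2r}B'(z+k)(z-k)^2\Big)dr=0.
\]
As $B'\not\equiv0$, it follows that $z\equiv k$. Then \eqref{veq} yields $v(0)=p-1-dk=b/a$, so $v=(b+r^2)/a$.
\end{proof}

\begin{lemma}\label{unstable}
A linearly stable radial positive profile equals $\phi$. If $c\le\cbr$, then $\phi$ is not linearly stable.
\end{lemma}

\begin{proof}
For a stable radial profile, $\Lambda\Phi>0$ is the first eigenfunction, and odd functions are orthogonal to it. So Proposition \ref{rigid} applies.

Suppose that $\phi$ is stable. Its first eigenfunction is $e_1=(b+r^2)^{-q/2}$, where $q=m+2$, and $0\ge\mc Q_\phi(y_1e_1)=\int(y_1^2-1)e_1^2\sigma$. So the mean value $M$ of $r^2$ with respect to the measure $e_1^2\sigma\,dy$ is at most $d$. From $\int\div(y\,e_1^2\sigma)=0$ and Jensen's inequality,
\[
d<\frac M2+\frac{2qM}{b+M}\le\frac d2+\frac{2qd}{b+d}.
\]
Hence $b+d<4q$, which is equivalent to $c>\cbr$.
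\end{proof}

\begin{proposition}\label{classify}
Let $\delta>0$. If $c\ge\csym$, then $\phi$ is the only positive profile. There is $c_1\in[\csym,c^*)$, with $c_1=\frac15$ for $d=p=3$, such that for $c\ge c_1$ the only profiles are $0,\pm\phi$ and the only bounded steady state is $0$.
\end{proposition}

\begin{proof}
By Lemma \ref{radial}, a bounded solution $U\not\equiv0$ of \eqref{stat} is radial. Then $U(0)\ne0$, and we may assume $U(0)>0$. If $U>0$ or $c\ge c_1$, Lemma \ref{ODE} shows that $r^mU$ is increasing, so $U>0$ and $\Lambda U\ge0$. For $\kappa=0$ this contradicts Lemma \ref{ends}. For $\kappa=\frac12$, Lemma \ref{radial} and Proposition \ref{rigid} give $U=\phi$.
\end{proof}

\section{The evolution in similarity variables}

In this section $p>1$ is arbitrary.

\subsection{A \L ojasiewicz inequality}

\begin{lemma}\label{loj}
Let $\Phi\in\mc K$ be a positive profile. There are $\vartheta\in(0,\frac12]$ and $\rho>0$ such that
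\[
|E(f)-E(\Phi)|^{1-\vartheta}\lesssim\|\mc M(f)\|\qquad\text{for all }f\in\mc K\text{ with }\|f-\Phi\|\le\rho.
\]
\end{lemma}

\begin{proof}
Write $\mc L=\mc L_\Phi$, and let $P$ be the orthogonal projection onto $\mc N=\ker\mc L$. By Lemma \ref{decay}, $\mc N\subset Y_m$, so $\mc N':=\jb y^{-2}\mc N\subset Y_{m+2}$. The map $P:\mc N'\to\mc N$ is an isomorphism, because $(\jb y^{-2}\xi|\xi)>0$ for $\xi\ne0$. Let $Z$ be the Banach space of all $h\in Y_m\cap\mc D(\mc L)$ with $\mc Lh\in Y_{m+2}$, with the graph norm. Consider
\[
Z\times\mc N'\to Y_{m+2}\times\mc N,\qquad(h,\zeta)\mapsto\big(\mc M(\Phi+h)-\zeta,\,Ph\big).
\]
We have $\Phi\simeq\jb y^{-m}$, and both $\Phi^p$ and $|y|^2\Phi^{2p-1}$ lie in $Y_{m+2}$. Expansion in powers of $h/\Phi$ therefore shows that this map is real analytic near $0$, and so is $h\mapsto E(\Phi+h)$. The derivative $(h,\zeta)\mapsto(\mc Lh-\zeta,Ph)$ is bijective, by the Fredholm alternative in $L^2_\sigma$ and Lemma \ref{decay}. So there are analytic functions $h(\xi)$ and $\zeta(\xi)$, defined for small $\xi\in\mc N$ and vanishing at $0$, with
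\[
\mc M(\Phi+h(\xi))=\zeta(\xi),\qquad Ph(\xi)=\xi.
\]
The analytic function $e(\xi)=E(\Phi+h(\xi))$ satisfies $|\nabla e(\xi)|\lesssim\|\zeta(\xi)\|$. By the finite-dimensional \L ojasiewicz inequality,
\begin{equation}\label{loj1}
|e(\xi)-E(\Phi)|^{1-\vartheta}\lesssim\|\zeta(\xi)\|
\end{equation}
for some $\vartheta\in(0,\frac12]$ and all small $\xi$.

Given $f$, put $\xi=P(f-\Phi)$ and $z=f-\Phi-h(\xi)$. Then $Pz=0$ and
\[
\mc Lz+\zeta(\xi)=\mc M(f)-Qz,
\]
where $Q$ is uniformly bounded and tends to $0$ locally uniformly as $\rho\to0$. Since $\|\jb yz\|\lesssim\|z\|_{H^1_\sigma}$, we have $\|Qz\|=o(1)\|z\|_{H^1_\sigma}$. We apply $P$ to estimate $\zeta$, and then invert $\mc L$ on $\mc N^\perp$. For small $\rho$ this gives
\[
\|\zeta(\xi)\|+\|z\|_{H^1_\sigma}\lesssim\|\mc M(f)\|.
\]
As $\eta_u$ is bounded on the segment from $\Phi+h(\xi)$ to $f$, Taylor's formula yields
\[
|E(f)-e(\xi)|\lesssim\|\zeta(\xi)\|\|z\|+\|z\|_{H^1_\sigma}^2\lesssim\|\mc M(f)\|^2.
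\]
The claim follows from this and \eqref{loj1}, since $\|\mc M\|$ is bounded on $\mc K$.
\end{proof}

\subsection{Convergence to a profile}

\begin{lemma}\label{trap}
The energy takes finitely many values on the positive profiles in $\mc K$. For each such profile $\Phi$ and each $\eps>0$ there is $\eps'>0$ with the following property. If $\psi:[\tau_0,\infty)\to\mc K$ solves \eqref{sim}, $E(\psi(\tau))\ge E(\Phi)$ for all $\tau$, and $\|\psi(\tau_0)-\Phi\|\le\eps'$, then $\|\psi(\tau)-\Phi\|_\infty\le\eps$ for all $\tau\ge\tau_0$.
\end{lemma}

\begin{proof}
The positive profiles in $\mc K$ form a compact set, on which $E$ is locally constant by Lemma \ref{loj}. This proves the first claim. As long as $\|\psi-\Phi\|\le\rho$ and $E(\psi)>E(\Phi)$, that lemma and \eqref{energy} give
\[
\|\partial_\tau\psi\|\lesssim-\frac d{d\tau}\big(E(\psi)-E(\Phi)\big)^\vartheta.
\]
If $E(\psi)$ reaches $E(\Phi)$, then $\psi$ is stationary from then on. So $\|\psi(\tau)-\psi(\tau_0)\|\lesssim(E(\psi(\tau_0))-E(\Phi))^\vartheta$. For small $\eps'$ the solution therefore never leaves the ball of radius $\rho$, and stays as close to $\Phi$ as we like.
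\end{proof}

\begin{proposition}\label{convergence}
Let $u$ be a blowup solution of type I. If $u\ge0$, it blows up with a positive profile. If the only nonzero profiles are $\pm\phi$, it blows up with one of them. In both cases $\psi(\tau)$ converges in $C_b^2$.
\end{proposition}

\begin{proof}
The orbit of $\psi$ eventually lies in some $\mc K$. By \eqref{energy} and \eqref{lower}, its $\omega$-limit set is nonempty and connected, and consists of nonzero profiles of equal energy. In the second case it is a single point. In the first case, apply Lemma \ref{trap} to one of its elements. Thus $\psi(\tau)\to\Phi$ in $C_b^2$, which gives \eqref{conv1}.

By Lemma \ref{decay}, $|u_\Phi(t,x)|\simeq(|t|+|x|^2)^{-m/2}$. So for every $R$, \eqref{conv2} holds in the region $|x|\le R\sqrt{T-t}$. Outside this region put $t'=T-|x|^2/R^2<t$. By \eqref{KO2}, both $u(\cdot,x)$ and $u_\Phi(\cdot-T,x)$ change by $O(R^{-2}|x|^{-m})$ between the times $t'$ and $t$. The relative error in \eqref{conv2} is therefore $o(1)+O(R^{-2})$, and $R$ is arbitrary.
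\end{proof}

\section{The blowup rate}

\subsection{The subcritical case}

\begin{proposition}\label{subcrit}
Let $\delta>0$, and let $u$ be a solution on an open interval $I$. If $u\ge0$ or $c\ge c_1$, then $\|u(t)\|_\infty\le C\operatorname{dist}(t,\partial I)^{-m/2}$ with $C=C(d,p,c)$.
\end{proposition}

\begin{proof}
We first show that a bounded solution $u$ on $\R\times\R^d$ vanishes, provided that $u\ge0$ or $c\ge c_1$. By Lemma \ref{KO}, the integrand of
\[
\mc E(t)=\int\Big(\frac12|\nabla u|^2-\frac{|u|^{p+1}}{p+1}+\frac c{2p}|x|^2|u|^{2p}\Big)dx
\]
is $O(\jb x^{-2m-2})$ uniformly in $t$. This is integrable since $\delta>0$. Moreover, $\mc E'=-\int(\partial_tu)^2$. So all limits of $u$ as $t\to\pm\infty$ are bounded steady states, and these vanish by Lemma \ref{ends} or Proposition \ref{classify}. Hence $\mc E(\pm\infty)=0$, so $\partial_tu\equiv0$ and $u\equiv0$.

Now we rescale as in \cite{PQS}. Suppose the estimate fails along solutions $u_n$ on intervals $I_n$. Put $M_n(t)=\|u_n(t)\|_\infty^{p-1}$ and $D_n(t)=\operatorname{dist}(t,\partial I_n)$. After shrinking $I_n$, the supremum of $M_nD_n$ is finite and tends to infinity. Choose $t_n$ at which $M_nD_n$ is at least half of it. Then $M_n(t)\le4M_n(t_n)$ for $|t-t_n|\le D_n(t_n)/2$. With $\lambda_n=M_n(t_n)^{-1/2}$, a subsequence of $\lambda_n^mu_n(t_n+\lambda_n^2t,\lambda_nx)$ converges locally uniformly to a bounded solution on $\R\times\R^d$. By \eqref{KO1}, the supremum at $t=0$ is attained in a fixed ball. So the limit is nonzero, a contradiction.
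\end{proof}

\subsection{The critical and supercritical cases}
In this subsection $-1\le\delta\le0$, and all data lie in $X$.

\begin{definition}
Let $\eps\in(0,\frac12)$ and $R,t_0>0$. A solution $u$ with blowup time $T\in(t_0,2t_0]$ is \emph{$(\eps,R,t_0)$-dominated} if for each $t\in[t_0,T)$, with $\theta=\eps(T-t)$, there is a solution $\tilde u$ of \eqref{eq} on $[0,\theta]\times\overline{B_R}$ such that
\[
\tilde u(t',x)\ge u(t'',x)\qquad\text{for }0\le t'\le\theta,\quad|t''-t|\le\theta,\quad|x|\le R.
\]
\end{definition}

\begin{proposition}\label{dominated}
Consider a family of $(\eps,R,t_0)$-dominated solutions which are uniformly bounded for $t\le t_0+\eps(T-t_0)$. Then $(T-t)^{m/2}\|u(t)\|_\infty$ is bounded on $[0,T)$, uniformly over the family.
\end{proposition}

\begin{proof}
\emph{Step 1: Envelopes.} Let $M(t)=\max_{t'\le t}\|u(t')\|_\infty^{p-1}$, and suppose the claim is false. For each large $n$ there are a member $u_n$ of the family and a first time $t_n'$ with $(T_n-t_n')M_n(t_n')=n$. We can write $t_n'=t_n+\eps(T_n-t_n)$ with $t_n>t_0$. Then
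\[
M_n(t_n)<\frac n{T_n-t_n}=(1-\eps)M_n(t_n').
\]
Rescale $u_n$, and the solution $\tilde u_n$ which dominates it at time $t_n$, by $\lambda_n=M_n(t_n')^{-1/2}\to0$. We keep the same names for the rescaled objects. The rescaled window has length $\theta_n\ge\eps n$, and the rescaled radius tends to infinity.

Put $\alpha_0=(1-\eps)^{m/2}$ and fix a sequence $\alpha_i\downarrow\alpha_0$, $i\ge1$, in $(\alpha_0,1)$. For each $i\ge0$, the first time at which $\|u_n\|_\infty=\alpha_i$ lies in $(t_n,t_n']$. We translate this time to $0$ and pass to a diagonal subsequence. By \eqref{KO1}, the limits are solutions $v_i$ on $(-\infty,0]\times\R^d$ with
\[
0\le v_i\le\alpha_i=\max v_i(0,\cdot).
\]
In particular $v_i(0,\cdot)>0$. Define
\[
Z_i(x)=\sup_{t\le0}\max\{v_0(t,x),v_i(t,x)\}.
\]
These functions are positive, uniformly Lipschitz and $O(|x|^{-m})$, with $Z_i\ge Z_0$ and $\max Z_i=\alpha_i$. Domination implies
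\begin{equation}\label{dom}
\tilde u_n(t,x)\ge Z_i(x)-o(1)\qquad(n\to\infty),
\end{equation}
uniformly for $t\in[0,\theta_n]$ and $x$ in compact sets.

\emph{Step 2: Each $Z=Z_i$ is a steady state.} Suppose not. As $Z$ is Lipschitz and $d\ge3$, it then fails to be a steady state in $\Omega_j=\{1/j<|x|<j\}$ for all large $j$. Let $W_j$ solve \eqref{eq} in $\Omega_j$ with initial and boundary data $Z$. Comparison with the time translates of $v_0$ and $v_i$ gives $W_j(t)\ge Z=W_j(0)$. So $W_j$ is nondecreasing in $t$. It is bounded by $C|x|^{-m}$, and thus converges uniformly as $t\to\infty$ to a steady state $U_j\ge Z$ in $\Omega_j$, with $U_j\ne Z$.

The difference $U_j-W_j$ is positive for $t>0$, vanishes on $\partial\Omega_j$ and tends to $0$. It solves a linear heat equation whose potential converges uniformly to $\eta_u(x,U_j)$. Testing with the first Dirichlet eigenfunction of $\Delta+\eta_u(x,U_j)$ shows that the corresponding eigenvalue cannot be positive. So $U_j$ is stable in $\Omega_j$.

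A subsequence of $U_j$ converges locally uniformly in $\R^d\setminus\{0\}$ to a stable steady state $U\ge Z>0$. By Lemma \ref{ends}, there are $j$, $\rho$ and $t_1$ such that $W_j(t)\ge W_j(t_1)>A_0\rho^{-m}$ on $|x|=\rho$ for all $t\ge t_1$. Fix any $t_2>t_1$. By \eqref{dom} and comparison, $\tilde u_n\ge W_j-o(1)$ on $[0,t_2]\times\Omega_j$. Thus, for large $n$,
\[
\tilde u_n\ge A_0\rho^{-m}\ \text{ on }[t_1,t_2]\times\partial B_\rho,\qquad\tilde u_n(t_1)\ge\tfrac12\min_{\overline{B_\rho}}Z\ \text{ on }\overline{B_\rho}.
\]
For large $t_2$ this contradicts Lemma \ref{barrier}.

\emph{Step 3: $Z_0$ is stable.} A subsequence of the $Z_i$ converges locally uniformly to a steady state $Z_\infty$ with $Z_0\le Z_\infty\le\alpha_0$. The two functions agree at a maximum point of $Z_0$, so $Z_\infty=Z_0$ by the strong maximum principle. For $i\ge1$, the difference $Z_i-Z_0$ is a positive solution of an equation $\Delta z+V_iz=0$. Hence $\int|\nabla\zeta|^2\ge\int V_i\zeta^2$ for all $\zeta\in C_c^\infty(\R^d)$. Along the subsequence, $V_i\to\eta_u(x,Z_0)$ locally uniformly. So $Z_0$ is a stable positive steady state on $\R^d$, contradicting Lemma \ref{ends}.
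\end{proof}

We call an open set $\mc O\subset X$ \emph{uniform} if $\mc O\subset\mc B$ and $(T-t)^{m/2}\|u(t)\|_\infty$ is bounded on $[0,T)$, uniformly for data in $\mc O$.

\begin{proposition}\label{uniform}
Let $u_0\in\mc B$. For almost every $\mu>0$, the function $u_0+\mu\jb x^{-m}$ lies in a uniform open set.
\end{proposition}

\begin{proof}
Let $u^\mu$ be the solution with these data and $T_\mu$ its blowup time. By comparison, $T_\mu$ is finite and nonincreasing in $\mu$, hence differentiable almost everywhere. We shift the parameter so that a given point of differentiability is $\mu=0$, and write $u=u^0$, $T=T_0$. Then $T_\mu\ge T-L\mu$ for some $L$ and all small $\mu>0$.

\emph{Step 1: $u$ is of type I.} The difference $u^\mu-u$ solves a linear heat equation with bounded potential, and $|\Delta\jb x^{-m}|\lesssim\jb x^{-m}$. So for fixed $t<T$ and small $\mu$,
\begin{equation}\label{gap}
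u^\mu(t)-u(t)\simeq\mu\jb x^{-m}.
\end{equation}
Near $t=T/4$ we have $|\partial_tu|\lesssim\jb x^{-m}$. Hence there is $\ell>0$ such that
\begin{equation}\label{order}
u^\mu(t)\ge u(t+t')\qquad\text{for }|t'|\le\ell\mu.
\end{equation}
This holds first at $t=T/4$, and then by comparison as long as both sides exist. In particular $T_\mu\le T-\ell\mu$ and $\ell\le L$.

Given $t$ close to $T$, take $\mu=(T-t)/(2L)$ and $\tilde u=u^\mu(t+\cdot)$. This solution exists for a time at least $(T-t)/2$. By \eqref{order}, $u$ is $(\frac\ell{4L},1,t_0)$-dominated for $t_0$ close to $T$. By Propositions \ref{dominated} and \ref{convergence}, it blows up with a positive profile $\Phi$.

\emph{Step 2: $\Lambda\Phi>0$.} Otherwise $\lambda_1=1+2\gamma$ with $\gamma>0$. Let $e_1>0$ be the first eigenfunction of $\mc L_\Phi$. Write both $u$ and $u^\mu$ in the similarity variables associated with $T$, and put $z=\psi^\mu-\psi\ge0$. By \eqref{diff} there are $\eps_0>0$ and $\tau_0$ such that
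\[
\frac d{d\tau}(z|e_1)\ge(1+\gamma)(z|e_1)\qquad\text{as long as }\tau\ge\tau_0\text{ and }\|z\|_\infty\le\eps_0.
\]
Since $T_\mu<T$, there is a first time $\tau_\mu>\tau_0$ with $\|z\|_\infty=\eps_0$. By \eqref{gap}, $\tau_\mu\to\infty$ as $\mu\to0$, and $\mu e^{(1+\gamma)\tau_\mu}\lesssim1$. Thus $\mu e^{\tau_\mu}\to0$.

Rescale $u$ and $u^\mu$ about $(T,0)$ by $\lambda=e^{-\tau_\mu/2}$. This gives solutions $v_\mu\le\tilde v_\mu$. The first blows up at time $0$ and converges to $u_\Phi$. The second blows up no earlier than $-L\mu e^{\tau_\mu}=o(1)$. Along a sequence $\mu\to0$, $\tilde v_\mu$ converges on $[-2,-1]\times\R^d$ to a solution $\tilde v\ge u_\Phi$, and $\tilde v(-1)\ne u_\Phi(-1)$ by \eqref{KO1}. By the strong maximum principle, $\tilde v(-1)>u_\Phi(-1)$ everywhere.

On the annulus $\frac12<|x|<2$, the nonnegative function $\tilde v_\mu-v_\mu$ solves a linear heat equation with uniformly bounded potential. So there is $\nu>0$, independent of $\mu$, such that $\tilde v_\mu-v_\mu\ge\nu$ on $\{-1\}\times\overline{B_1}$, and on $|x|=1$ for as long as $\tilde v_\mu$ exists. By \eqref{KO2} and the convergence of $v_\mu$, there is $\theta>0$ independent of $\mu$ with
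\[
\tilde v_\mu(t)\ge v_\mu(t+\theta)
\]
on the parabolic boundary of $[-1,-\theta)\times B_1$, hence also inside. For small $\mu$ the left side is bounded there. So $v_\mu$ does not blow up at time $0$, a contradiction.

\emph{Step 3: Nearby solutions.} By Step 2, $\partial_tu_\Phi>0$. This function solves the linearized equation, whose potential is bounded on $\frac12<|x|<2$ up to $t=0$. So it has a positive lower bound on the parabolic boundary of $[-1,0)\times B_1$. We use the convergence $\psi\to\Phi$ in $C_b^2$ and the H\"older bounds of Lemma \ref{KO}. After a rescaling, which is a homeomorphism of $X$, we may assume that $T\ge2$ and
\[
\partial_tu\ge2\nu>0\quad\text{on the parabolic boundary $\Gamma$ of }[T-1,T)\times B_1.
\]

Let $\hat u$ be a solution with data close to $u(0)$, and let $\hat T\le\infty$ be its maximal time. On any given compact subinterval of $(0,T)$, $\hat u$ and $\partial_t\hat u$ are locally uniformly close to $u$ and $\partial_tu$. On $|x|=1$, the functions $\hat u$ and $\partial_t\hat u$ have a universal modulus of continuity in time, by Lemma \ref{KO}. So there is $\theta\in(0,\frac14]$ such that, for all sufficiently close data, $\partial_t\hat u\ge\nu$ on
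\[
[T-1,T-1+\theta]\times\overline{B_1}\qquad\text{and on}\qquad\big[T-1,\min\{\hat T,T+\theta\}\big)\times\partial B_1.
\]
For the same reasons we may assume that $|\hat u-u|\le\nu\theta$ on $\Gamma$ wherever $\hat u$ is defined.

If $\hat T>T+\theta$, then $\hat u(t+\theta)\ge\hat u(t)+\nu\theta\ge u(t)$ on $\Gamma$. By comparison, $u$ would stay bounded in $B_1$, which is false. So $\hat T\le T+\theta$, and the maximum principle gives $\partial_t\hat u\ge0$ on $[T-1,\hat T)\times B_1$. Therefore $\hat u$ is $(\frac13,1,T-\frac12)$-dominated, by its own time translates $\tilde u=\hat u(t+\frac13(\hat T-t)+\cdot)$. These solutions are uniformly bounded for $t\le T-\frac14$, so Proposition \ref{dominated} applies.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{T2}}
Estimate \eqref{universal} follows from Proposition \ref{subcrit}. It shows that every blowup is of type I, so Proposition \ref{convergence} applies.

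Let $u_n(0)\to u(0)$ uniformly, where $u$ blows up at $T<\infty$. Then $\liminf T_n\ge T$. If $T_n\ge T+\eps$ along a subsequence, \eqref{universal} bounds $u_n$ uniformly on $[T/2,T)$. Then $u$ is bounded there too, which is impossible. So $T_n\to T$, and this gives openness and continuity. \qed

\subsection{Proof of Theorem \ref{T3}}
For $c\ge c_1$, the preceding proof gives \eqref{universal} and openness without any sign condition. The statements about blowup profiles now follow from Propositions \ref{convergence} and \ref{classify}.

Let $u$ be an ancient solution as in i) or ii), extended to its maximal time $T$. If $T=\infty$, then $u\equiv0$ by Proposition \ref{subcrit}. Otherwise, that proposition and Lemma \ref{KO} show that $\psi(\tau)$ lies in a fixed set $\mc K$ for all $\tau\in\R$. By \eqref{energy}, \eqref{lower} and Proposition \ref{classify}, its limit points as $\tau\to\pm\infty$ belong to $\{\pm\phi\}$. Since $E(-\phi)=E(\phi)$, the energy is constant. Hence $\psi\equiv\pm\phi$. \qed

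\subsection{Proof of Theorem \ref{T1}}
The union of all uniform open sets is dense in $\mc B$. For $\delta\le0$ this is Proposition \ref{uniform}. For $\delta>0$, every point of $\mc B$ has a uniform neighborhood, by Theorem \ref{T2} and the local bound near $t=0$.

\emph{Step 1: The set $\mc G$.} Let $\mc O$ be uniform. The argument in the proof of Theorem \ref{T2} shows that $T$ is continuous on $\mc O$. Each $u_0\in\mc O$ blows up with a positive profile $\Phi$, and for $t\ge3T/4$ all rescaled solutions lie in one set $\mc K$. The function
\[
\Theta(u_0):=E(\Phi)=\inf_{\tau\text{ large}}E(\psi(\tau))
\]
is upper semicontinuous on $\mc O$, because $\psi(\tau)$ depends continuously on $u_0$. By Lemma \ref{trap} it takes finitely many values. So in any nonempty open subset of $\mc O$ it attains its minimum, and it is constant near the minimizer.

Let $\mc G$ be the set of data which have a uniform neighborhood on which $\Theta$ is constant. We have just seen that $\mc G$ is open in $X$ and dense in $\mc B$.

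Let $u_0\in\mc G$ have the profile $\Phi$. For all data near $u_0$ we have $E(\hat\psi(\tau))\ge E(\Phi)$ for all large $\tau$. By Lemma \ref{trap}, for each $\eps>0$ and each sufficiently large $\tau_0$ there is a neighborhood $\mc U\subset\mc G$ of $u_0$ such that
\begin{equation}\label{trapped}
\|\hat\psi(\tau)-\Phi\|_\infty\le\eps\qquad\text{for all }\tau\ge\tau_0\text{ and all data in }\mc U.
\end{equation}
Here each solution is rescaled with its own blowup time. In particular, $\Phi$ depends continuously on $u_0\in\mc G$.

\emph{Step 2: A cone condition.} The eigenvalue $\lambda_2$ depends continuously on $\Phi$, and strictly positive data are dense in $\mc G$. So it suffices to prove $\lambda_2\le0$ when $u_0>0$. Suppose instead that $\lambda_2>0$. Let $P_+$ be the spectral projection of $\mc L_\Phi$ onto $(0,\infty)$, which has rank at least two. Let $P_-=1-P_+$, and let $\lambda_+$ be the smallest positive eigenvalue.

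By \eqref{trapped} we can choose $\tau_0$ and $\mc U$ so that the difference $z$ of any two rescaled solutions with data in $\mc U$ satisfies \eqref{diff} for $\tau\ge\tau_0$, with $\|Q\|_\infty\le\lambda_+/4$. Put $D=\|P_+z\|^2-\|P_-z\|^2$. Whenever $D>0$,
\[
\tfrac12D'\ge\lambda_+\|P_+z\|^2-\tfrac14\lambda_+\|z\|^2\ge\tfrac12\lambda_+D.
\]
As $z$ is bounded, $D$ is never positive. Thus
\begin{equation}\label{cone}
\|P_+z(\tau_0)\|\le\|P_-z(\tau_0)\|\qquad\text{for any two data in }\mc U.
\end{equation}

\emph{Step 3: Violation of the cone condition.} For $h\in C_c^\infty(\R^d)$, solve
\[
\partial_tv=\Delta v+\eta_u(x,u)v,\qquad v(0)=h,
\]
up to the time $t_0=T-e^{-\tau_0}$, and set $Sh=e^{-m\tau_0/2}v(t_0,e^{-\tau_0/2}\,\cdot)$. The potential is bounded. So the adjoint of the map $h\mapsto v(t_0)$ on $L^2(\R^d)$ is injective, by backward uniqueness for the heat equation with a bounded potential \cite{LM}. Hence $S$ has dense range in $L^2(\R^d)$, and therefore in $L^2_\sigma$.

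Choose $h_1,h_2$ such that $Sh_1,Sh_2$ are within $\frac1{10}$ of two orthonormal vectors in the range of $P_+$. Then $h(\varphi)=h_1\cos\varphi+h_2\sin\varphi$ satisfies
\begin{equation}\label{bad}
\|P_+Sh(\varphi)\|>\|P_-Sh(\varphi)\|\qquad\text{for all }\varphi.
\end{equation}
Since $u_0>0$, the data $u_0\pm\eps h(\varphi)$ lie in $\mc U$ for small $\eps$. The continuous function
\[
\varphi\mapsto T(u_0+\eps h(\varphi))-T(u_0-\eps h(\varphi))
\]
changes sign under $\varphi\mapsto\varphi+\pi$, so it has a zero $\varphi_\eps$. The two corresponding solutions $u^\pm$ have the same blowup time $T_\eps$, and $T_\eps\to T$ as $\eps\to0$. Their rescaled difference is therefore
\[
z(\tau_0,y)=e^{-m\tau_0/2}(u^+-u^-)\big(T_\eps-e^{-\tau_0},e^{-\tau_0/2}y\big).
\]
The quotient $(u^+-u^-)/(2\eps)$ has initial data $h(\varphi_\eps)$. Up to a time slightly larger than $t_0$, it solves a linear heat equation whose potential is uniformly bounded and converges locally uniformly to $\eta_u(x,u)$. Along a sequence with $\varphi_\eps\to\varphi$, we thus have $z(\tau_0)/(2\eps)\to Sh(\varphi)$ boundedly and locally uniformly, hence in $L^2_\sigma$. Now \eqref{cone} contradicts \eqref{bad}. So $\Phi$ is linearly stable.

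\emph{Step 4: The profile.} The remaining claim in i), as well as iii), follows from Lemma \ref{unstable}. If $c\ge\csym$, then $\Phi$ is radial by Lemma \ref{radial}, and ii) follows from i). \qed

\appendix

\section{Nonnegative solutions on the sphere}

The following lemma adapts the integral identity of Gidas and Spruck \cite{GiS} and Bidaut-V\'eron and V\'eron \cite{BV}. The defocusing term enters with a favorable sign.

\begin{lemma}\label{sphere}
Let $d\ge2$ and $\delta\ge-1$. Every nonnegative $C^2$ solution of $\Delta_\omega w+g(w)=0$ on $S^{d-1}$ is constant.
\end{lemma}

\begin{proof}
By the strong maximum principle we may assume $w>0$. Put $n=d-1$ and $N=2m+2$, so that $N\ge n$ and $N>2$. All derivatives below are taken on $S^n$. The function $v=w^{-1/m}$ solves
\[
\Delta v=\frac N2\frac{|\nabla v|^2}v+F(v),\qquad F(v)=(m+2-d)v+\frac1m\big(v^{-1}-cv^{-3}\big).
\]
Bochner's formula and this equation give
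\begin{multline*}
\div\Big(v^{1-N}\Big(D^2v\,\nabla v-\frac{\Delta v}N\nabla v\Big)\Big)\\
=v^{1-N}\Big[|D^2v|^2-\frac{(\Delta v)^2}N+\Big(n-1+\frac{N-1}N\Big(F'+\frac Fv\Big)\Big)|\nabla v|^2\Big].
\end{multline*}
Since $F'+F/v=N-2n+\frac{2c}mv^{-4}$, the coefficient of $|\nabla v|^2$ in the bracket is
\[
\frac{(N-n)(N-2)}N+\frac{2c(N-1)}{mN}v^{-4}>0.
\]
Also $|D^2v|^2\ge(\Delta v)^2/n\ge(\Delta v)^2/N$. Integration over $S^n$ gives $\nabla v\equiv0$.
\end{proof}

\section{Radial solutions in the subcritical case}

\begin{lemma}\label{ODE}
Let $\delta>0$. There is $c_1\in[\csym,c^*)$, with $c_1=\frac15$ for $d=p=3$, such that the following holds. Let $U$ be a bounded radial solution of \eqref{stat} with $U(0)>0$. If $U>0$ or $c\ge c_1$, then $w_s>0$ on $\R$.
\end{lemma}

\begin{proof}
By Lemma \ref{KO}, $w$ and $w_s$ are bounded. We have $|w|\le A_+$, since by \eqref{cyl} a solution which leaves $[-A_+,A_+]$ is unbounded. The function $H=\frac12w_s^2+G(w)$ satisfies $H(-\infty)=0$ and $H'\ge\delta w_s^2$. So $H>0$, and $w_s\to0$ along a sequence $s\to\infty$. It follows that
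\begin{equation}\label{Hbound}
0<H\le G(A_+).
\end{equation}

Near $s=-\infty$ we have $w_s>0$. Suppose that $w_s$ has a first zero $s_1$, and put $w_1=w(s_1)$. Then $G(w_1)=H(s_1)>0$. Moreover $w_1\ne A_+$, as $w$ is not constant. Hence $g(w_1)>0$, and $G\le G(w_1)$ on $[-w_1,w_1]$. After $s_1$, and as long as $|w|\le w_1$,
\[
\tfrac12w_s^2\ge H-G(w_1)>0,\qquad\frac d{ds}\sqrt{2(H-G(w_1))}\ge\delta|w_s|.
\]
So $w$ decreases until it reaches $-w_1$. This is impossible if $U>0$. In general, at that moment $H\ge G(w_1)+2\delta^2w_1^2$. By \eqref{Hbound}, we obtain a contradiction if $w_1\ge w_0$ for some $w_0>0$ with
\begin{equation}\label{crit}
G(w_0)+2\delta^2w_0^2>G(A_+).
\end{equation}

To bound $w_1$ from below, write $w_s=P(w)$ for $s<s_1$. Then $P'\ge\delta-g/P$, and $P=mw+O(w^p)$ as $w\to0$. Suppose that a function $\Pi>0$ on $(0,w_0)$ satisfies
\[
\Pi'\le\delta-g/\Pi,\qquad\Pi=mw+O(w^p).
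\]
Then
\[
(P-\Pi)'\ge\frac g{P\Pi}(P-\Pi),\qquad\frac g{P\Pi}=\frac{m+2-d}{mw}+O(w^{p-2}).
\]
As $w^{-(m+2-d)/m}(P-\Pi)=O(w^{d/m})\to0$, integration from $0$ gives $P\ge\Pi$. Since $P(w_1)=0$, we conclude that $w_1\ge w_0$.

For $d=p=3$ we have $m=\delta=1$, $g=w^3-cw^5$ and $G(A_+)=1/(12c^2)$. Take $w_0=1$ and $\Pi=w\sqrt{1-w^2}$. Indeed, $\Pi\Pi'=w-2w^3\le\Pi-g$. For $\frac15\le c<\frac13$, condition \eqref{crit} holds because
\[
G(1)+2=\frac94-\frac c6>\frac94-\frac1{18}>\frac{25}{12}\ge G(A_+).
\]

For general $d$ and $p$, let $\bar U$ be the local radial steady state with $\bar U(0)=1$, and let $\bar w$ be the corresponding solution of \eqref{cyl}. At $c=c^*$ we have $\bar U=(a/(a+r^2))^{m/2}$, so $\bar w$ increases to $A_0$. At this value of $c$ the number $A_0$ is a simple zero of $g$ and equals $A_+$, because $2mp>d$. Fix $w_0<A_0$ so close to $A_0$ that \eqref{crit} holds at $c=c^*$. By continuous dependence, for $c$ near $c^*$ the inequality \eqref{crit} persists, and $\bar w_s>0$ until $\bar w$ reaches $w_0$. Then $\Pi(\bar w)=\bar w_s$ has the required properties.
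\end{proof}

\end{document}
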